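\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[hmargin=26mm,vmargin=27mm]{geometry}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Wa{\mathscr{W}}
\newcommand\Ra{\mathscr{R}}
\newcommand\U{\mathcal{U}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\one{\mathbf{1}}
\newcommand\tr{\mathsf{t}}
\newcommand\qq{\mathsf{q}}
\newcommand\pair[2]{\langle #1^{\vee},#2\rangle}

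\begin{document}
\title[The range of cellularity for weighted KLRW algebras]{The exact range of cellularity for cyclotomic weighted KLRW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all symmetrizable types, the highest weights for which the cyclotomic weighted KLRW algebras are cellular with respect to the diagrammatic antiinvolution. Every weight works in finite and affine types $A$ and $C$, an explicit family of weights works in the other finite types, and no nonzero weight works in any other type. The same classification holds for the cyclotomic KLR algebras of quivers without triangles. The proofs use a stratification by KLR algebras of a covering quiver and an inequality for the trace of the antiinvolution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The KLR algebras of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} have finite dimensional \emph{cyclotomic quotients} $R^{\Lambda}_{\beta}$, which categorify the integrable highest weight modules \cite{KK}. Webster \cite{We1,We2} realized these quotients as idempotent subalgebras of the \emph{cyclotomic weighted KLRW algebras}. This paper answers the question of when the latter algebras are cellular in the sense of \cite{GL}.

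In affine type $A$, graded cellular bases were found by Hu--Mathas \cite{HM} and, in the weighted case, by Webster \cite{We3} and Bowman \cite{Bo}. Mathas--Tubbenhauer \cite{MT1} treat affine types $A$ and $C$, for one choice of $Q$-polynomials and specific weightings and positionings. Other proofs for the KLR algebras of these types are in \cite{EM,LS}. Cellularity was conjectured for all finite types, see \cite{KlLo}. However, Mathas--Tubbenhauer \cite[\S8F]{MT3} give counterexamples using the zigzag algebras of \cite{ET}, and they credit Evseev--Kleshchev and Muth with related observations in affine types. Sandwich cellularity, which is a weaker property, is studied in \cite{MT2,MT3}.

Call a vertex of a connected Dynkin diagram \emph{good} if it appears in the following table, which uses Bourbaki's labels.
\begin{equation*}
\begin{array}{c|c|c|c|c|c|c|c}
A_{n},\,C_{n},\,A^{(1)}_{n},\,C^{(1)}_{n}&B_{n}\ (n\geq3)&D_{n}&E_{6}&E_{7}&F_{4}&G_{2}&\text{all other types}\\ \hline
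\text{all vertices}&1,\,n&1,\,n-1,\,n&1,\,6&7&4&1&\text{none}
\end{array}
\end{equation*}
We work over any field, in any symmetrizable type, and prove the following.
\begin{enumerate}[label=\upshape(\Alph*)]
\item If the red strings are labeled by good vertices, then the cyclotomic weighted KLRW algebras are graded cellular for all $Q$-polynomials, weightings, charges and positionings. If one label is not good, then one of these algebras is not cellular, even after forgetting the grading; Theorem~\ref{T:Main}. So the quivers considered in \cite{MT1}, with their subquivers, are the only ones for which the cyclotomic part of its main theorem can hold.
\item If the quiver has no triangles, then the same table decides whether $R^{\Lambda}_{\beta}$ is cellular for all $\beta$. For every quiver, except possibly the simply laced complete graphs on at least four vertices, all cyclotomic KLR algebras are cellular if and only if the type is $A$ or $C$, finite or affine; Corollary~\ref{C:Types}.
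\item For any quiver, the cyclotomic weighted KLRW algebras are stratified by cyclotomic KLR algebras of a covering quiver; Theorem~\ref{T:Strat}.
\end{enumerate}

Several ingredients have predecessors. Ordering cells by pulling strings to the right is the strategy of \cite{We3,Bo,MT1}. Theorem~\ref{T:Strat} extends Webster's stratifications of tensor product algebras \cite{We1} and of the algebras for cyclic quivers \cite{We3}, and similar covering quivers are used in \cite{KWWY}. In level one of type $C$ we quote \cite{EM}. Our obstruction to cellularity starts from the classical Frobenius--Schur count of the dimensions of representations.

\subsection{Future directions}

The following questions are not settled here.
\begin{enumerate}[label=$\bullet$]
\item For some quivers with triangles, our counterexamples need a nontrivial weighting. In particular, we do not know whether the unweighted algebras of the complete graph on four vertices are all cellular.
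\item As in the papers above, the antiinvolution is reflection of diagrams. Apart from Example~\ref{Ex:B3}, we do not exclude cellular structures for other antiinvolutions.
\item We do not consider affine cellularity of the infinite dimensional algebras, which is the other half of the main theorem of \cite{MT1}.
\end{enumerate}

\section{Weighted KLRW algebras}

\subsection{Quiver combinatorics}

Fix a field $\kk$. A \emph{quiver} $\Gamma$ is a finite connected oriented graph without loops, with vertex set $I$, together with positive integers $(d_{i})_{i\in I}$ and a polynomial $Q_{\epsilon}(u,v)\in\kk[u,v]$ for each edge $\epsilon\colon i\to j$. We require that $Q_{\epsilon}$ is homogeneous of positive degree when $\deg u=2d_{i}$ and $\deg v=2d_{j}$, and that a power of $u$ and a power of $v$ both occur in it. For $i\neq j$ set
\[
Q_{ij}(u,v)=\prod_{\epsilon\colon i\to j}Q_{\epsilon}(u,v)\prod_{\epsilon\colon j\to i}Q_{\epsilon}(v,u),\qquad a_{ij}=-\deg_{u}Q_{ij}.
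\]
With $a_{ii}=2$, this defines a symmetrizable Cartan matrix, and all indecomposable ones arise in this way. As in \cite{MT1}, we require that a quiver of type $A^{(1)}_{1}$ has two edges. We use the notation of \cite{Ka}, so $a_{ij}=\pair{\alpha_{i}}{\alpha_{j}}$ and $W$ is the Weyl group. For a weight $\mu$ write $\mu_{i}=\pair{\alpha_{i}}{\mu}$. The fundamental weights are denoted by $\omega_{i}$.

\begin{Definition}
A vertex $i$ is a \emph{branch vertex} if $\sum_{j\neq i}|a_{ji}|\geq3$. A \emph{claw} with center $i$ is a set $\{i\}\cup S$, where $S$ consists of pairwise nonadjacent neighbors of $i$ and $\sum_{j\in S}|a_{ji}|\geq3$.
\end{Definition}

The quivers without branch vertices are those of types $A_{n}$, $C_{n}$, $A^{(1)}_{n}$ and $C^{(1)}_{n}$. The other quivers of finite type have exactly one branch vertex. If there are no triangles, then every branch vertex is the center of a claw.

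\subsection{Diagrams as paths}

\begin{Notation}
Fix labels $\rho=(\rho_{1},\dots,\rho_{\ell})\in I^{\ell}$ for the red strings and set $\Lambda=\sum_{m}\omega_{\rho_{m}}$. Fix a \emph{weighting} $\sigma$, which gives a real number $\sigma_{\epsilon}$ for each edge, and a \emph{charge} $\kappa\in\R^{\ell}$ with distinct entries. Finally, fix $\beta=\alpha_{i_{1}}+\dots+\alpha_{i_{n}}$ and let $G\subset\mathfrak{S}_{n}$ be the stabilizer of $(i_{1},\dots,i_{n})$.
\end{Notation}

We record a horizontal slice of a diagram by the positions $\bx\in\R^{n}$ of its solid strings, where string $r$ has residue $i_{r}$. The \emph{walls} are the hyperplanes
\[
x_{r}=x_{s}\quad(i_{r}=i_{s}),\qquad x_{s}=x_{r}+\sigma_{\epsilon}\quad(\epsilon\colon i_{r}\to i_{s}),\qquad x_{r}=\kappa_{m}\quad(i_{r}=\rho_{m}).
\]
They correspond to \emph{solid}, \emph{ghost} and \emph{red crossings}, respectively. The other crossings in a diagram satisfy the Reidemeister relations without error terms, and we ignore them. A \emph{loading} is a point that lies on no wall, and a \emph{chamber} is a connected component of the set of loadings.

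A diagram from $\bx$ to $\bx'$ is then a generic path from $g\bx$ to $\bx'$, for some $g\in G$, decorated with dots $y_{1},\dots,y_{n}$. Let $\Wa(\bx,\bx')$ be the span of these diagrams modulo the relations of \cite[Definition 2.4]{We2}; see \cite[\S2]{MT1} for the version with red strings. This defines a graded category $\Wa$, and reflecting diagrams is an antiinvolution $\star$. A path is \emph{taut} if it crosses no wall twice. Set $\mathrm{Pol}=\kk[y_{1},\dots,y_{n}]$. We use the following facts \cite[\S2.2]{We2}, \cite[\S3]{MT1}.
\begin{enumerate}[label=\upshape(W\arabic*)]
\item The category $\Wa$ acts faithfully on a sum of copies of $\mathrm{Pol}$. A solid crossing acts as a Demazure operator. A ghost or red crossing acts as multiplication by $Q_{\epsilon}(y_{r},y_{s})$ or $y_{r}$, respectively, in one direction, and as $1$ in the other direction.
\item For any choice of taut paths $D_{g}$ from $g\bx$ to $\bx'$, the set $\{D_{g}\}_{g\in G}$ is a $\mathrm{Pol}$-basis of $\Wa(\bx,\bx')$.
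\end{enumerate}
Let $l(D)$ be the number of solid crossings in $D$. Write the operators in (W1) as combinations of permutations with rational coefficients. Comparing the longest permutations that occur gives:
\begin{enumerate}[label=\upshape(W3)]
\item A diagram $D$ whose path runs from $g\bx$ to $\bx'$ lies in $D_{g}\mathrm{Pol}+\sum_{l(D_{h})<l(D)}D_{h}\mathrm{Pol}$.
\end{enumerate}

We will factor diagrams through convex regions $\U$ of two kinds, each with a subgroup $H\subset G$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For $\bv\in\R^{n}$, remove the walls that do not contain $\bv$ and let $\U_{\bv}$ be the component containing $\bv$. Let $H$ be the stabilizer of $\bv$, and set $\bx^{\U}=\bv+\delta(\bx-\bv)$ for small $\delta>0$.
\item For $\emptyset\neq S\subset\{1,\dots,n\}$ let $e_{S}\in\R^{n}$ be the indicator vector of $S$. Let $\U_{S}$ be the set of $\bx$ such that the ray $\bx+\R_{\geq0}e_{S}$ meets only walls parallel to it. Let $H$ be the stabilizer of $S$, and set $\bx^{\U}=\bx+Le_{S}$ for large $L$.
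\end{enumerate}
The walls that meet $\U$ are called \emph{local}. In both cases, no local wall separates $\bx$ from $\bx^{\U}\in\U$. Let $D_{\bx}$ be a taut path from $\bx$ to $\bx^{\U}$, and let $\Wa_{\U}$ be spanned by the diagrams whose paths stay in $\U$. By (W2), $\Wa_{\U}$ is the weighted KLRW category defined by the local walls.

\begin{Lemma}\label{L:Factor}
For loadings $\bx$ and $\bu\in\U$ we have $\Wa(\bx,\bu)=\bigoplus_{Hg\in H\backslash G}\Wa_{\U}\bigl((g\bx)^{\U},\bu\bigr)D_{g\bx}$, where composition with $D_{g\bx}$ is injective.
\end{Lemma}

\begin{proof}
The path $D_{g\bx}$ crosses no local wall, while a path in $\U$ crosses only local walls. So $D_{g\bx}$ followed by a taut path in $\U$ is taut. Now apply (W2).
\end{proof}

\subsection{Cyclotomic quotients}

A loading is \emph{unsteady} if it lies in some $\U_{S}$, that is, if some solid strings can be pulled arbitrarily far to the right; compare \cite[\S2.6]{We2}. Let $U$ be the ideal of $\Wa$ generated by the unsteady loadings, and set $\Ra=\Wa/U$. A \emph{positioning} $X$ is a finite set of loadings, and its \emph{cyclotomic weighted KLRW algebra} is
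\[
\Ra^{\rho}_{\beta}(X)=\bigoplus_{\bx,\bx'\in X}\Ra(\bx,\bx').
\]

Let $R_{\beta}$ be the KLR algebra for the polynomials $Q_{ij}$, with generators $e(\nu)$, $y_{r}$ and $\psi_{r}$. Let $R^{\Lambda}_{\beta}$ be its quotient by the elements $y_{1}^{\Lambda_{\nu_{1}}}e(\nu)$. A loading is \emph{spread} if its strings are to the left of all red strings and are more than $\max|\sigma_{\epsilon}|$ apart. Its \emph{word} lists their residues from right to left. The second part of the next lemma is well known, see \cite{We1,We3}.

\begin{Lemma}\label{L:Spread}\leavevmode
\begin{enumerate}
\item The graded algebra $\Ra^{\rho}_{\beta}(X)$, with its antiinvolution, is unchanged by small perturbations of $\sigma$ and $\kappa$.
\item If $\bx$ and $\bx'$ are spread, with words $\nu$ and $\nu'$, then $\Ra(\bx,\bx')\cong e(\nu')R^{\Lambda}_{\beta}e(\nu)$. These isomorphisms respect products, degrees and $\star$.
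\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:Factor}, $U(\bx,\bx')$ is spanned by the products $D_{g'\bx'}^{\star}cD_{g\bx}$ with $c\in\Wa_{\U_{S}}$, for varying $S$.

(a). By (W2), both $\Wa(\bx,\bx')$ and $U(\bx,\bx')$ are spanned by finitely many paths decorated with dots. The same paths can be used after a small perturbation, and they give the same operators in (W1).

(b). By (W1) and (W2) we have $\Wa(\bx,\bx')\cong e(\nu')R_{\beta}e(\nu)$. Choose $D_{g\bx}$ so that it first moves the strings in $S$ past the other solid strings, ending at a spread loading, and then translates them past the red strings. Choose $D_{g'\bx'}$ in the same way. By (W1), conjugating $c$ by these translations gives an element of $R_{\beta}$ multiplied by $\prod_{r\in S}y_{r}^{\Lambda_{i_{r}}}$. The strings in $S$ come first in the word, so this product lies in the cyclotomic ideal. The case $\#S=1$ gives the generators of that ideal.
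\end{proof}

\subsection{The classification}

Recall from \cite{GL} that a finite dimensional algebra with antiinvolution $\star$ is \emph{cellular} if it has a basis $\{C^{\lambda}_{st}\}$, with $\lambda$ in a poset, such that
\[
(C^{\lambda}_{st})^{\star}=C^{\lambda}_{ts}\quad\text{and}\quad aC^{\lambda}_{st}\equiv\sum_{u}r_{su}(a)C^{\lambda}_{ut}\quad\text{modulo basis elements with larger }\lambda,
\]
where the scalars $r_{su}(a)$ do not depend on $t$. It is \emph{graded cellular} \cite{HM} if, in addition, $C^{\lambda}_{st}$ is homogeneous of degree $\deg s+\deg t$ for some function $\deg$.

\begin{Theorem}\label{T:Main}
For any quiver $\Gamma$ and any $\rho$ the following are equivalent.
\begin{enumerate}
\item The vertices $\rho_{1},\dots,\rho_{\ell}$ are good.
\item The algebra $\Ra^{\rho}_{\beta}(X)$ is graded cellular for all $\beta$, $\sigma$, $\kappa$ and $X$.
\item The algebra $\Ra^{\rho}_{\beta}(X)$ is cellular for all $\beta$, $\sigma$, $\kappa$ and $X$.
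\end{enumerate}
If $\Gamma$ has no triangles, or if $\Gamma$ contains a claw, then these are also equivalent to:
\begin{enumerate}[resume]
\item The algebra $R^{\Lambda}_{\beta}$ is cellular for all $\beta$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C:Types}
Suppose that $\Gamma$ is not a simply laced complete graph on at least four vertices. Then $R^{\Lambda}_{\beta}$ is cellular for all $\Lambda$ and $\beta$ if and only if $\Gamma$ has type $A_{n}$, $C_{n}$, $A^{(1)}_{n}$ or $C^{(1)}_{n}$.
\end{Corollary}

The proofs are completed in Section~\ref{SS:Proofs}. The theorem contradicts the assertion, in the introduction of \cite{MT2}, that the sandwich cellular algebras of types $B$, $A^{(2)}$ and $D^{(2)}$ are cellular. Here is a small example that can be checked independently, using the facts recalled in Section~\ref{SS:KK}.

\begin{Example}\label{Ex:B3}
In type $B_{3}$ take $\Lambda=\omega_{2}$ and $\beta=\alpha_{1}+2\alpha_{2}+2\alpha_{3}$. The indecomposable projective modules and the Cartan matrix are
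\[
F_{1}F_{2}F_{3}^{(2)}F_{2}v_{\Lambda},\quad F_{2}F_{1}F_{3}^{(2)}F_{2}v_{\Lambda},\quad F_{3}F_{2}F_{1}F_{3}F_{2}v_{\Lambda}\qquad\text{and}\qquad
\begin{pmatrix}2&1&0\\1&2&2\\0&2&4\end{pmatrix}.
\]
The Cartan matrix of a cellular algebra is $D^{T}D$, where $D$ has entries in $\Z_{\geq0}$ and every column of $D$ contains a $1$ \cite{GL}. Here the first two columns of $D$ would each consist of two $1$s, with one row in common. This forces the third column to consist of a single $2$. So $R^{\Lambda}_{\beta}$ is not cellular for any antiinvolution.
\end{Example}

\section{The trace of the antiinvolution}

\subsection{Split chains}

For a finite dimensional vector space $Y$ with a linear involution, set
\[
\tr(Y)=2\dim\{\text{fixed vectors of }Y\}-\dim Y.
\]
If $\operatorname{char}\kk=0$, this is the trace of the involution. For a stable subspace $Y'$ we have
\begin{equation}\label{E:Sub}
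\tr(Y)\leq\tr(Y')+\tr(Y/Y'),
\end{equation}
with equality if and only if every fixed vector of $Y/Y'$ lifts to a fixed vector of $Y$.

Let $A$ be a finite dimensional algebra with antiinvolution $\star$. A right module $M$ gives a left module $M^{\star}$, and the flip is an involution of $M\otimes_{A}M^{\star}$. For projective right modules define
\[
(M,M')=\dim M\otimes_{A}M'^{\star}\quad\text{and}\quad\tr(M)=\tr(M\otimes_{A}M^{\star}).
\]
The function $\tr$ is additive on direct sums, because the flip interchanges the two cross terms. So both functions extend to the Grothendieck group $K_{0}(A)$ of projective modules. For $z\in K_{0}(A)$ set
\[
\qq(z)=(z,z)+\tr(z).
\]

\begin{Definition}
A \emph{split chain} in $A$ is a chain of $\star$-stable ideals $0=J_{0}\subset\dots\subset J_{N}=A$ such that $\tr(A)=\sum_{a}\tr(J_{a}/J_{a-1})$, together with bimodule isomorphisms
\[
J_{a}/J_{a-1}\cong\Delta_{a}\otimes_{R_{a}}\Delta_{a}^{\star}
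\]
that identify $\star$ with the flip. Here $R_{a}$ is a finite dimensional algebra with an antiinvolution, and $\Delta_{a}$ is an $(A,R_{a})$-bimodule that is projective over $R_{a}$. The chain is \emph{graded} if all of this data is.
\end{Definition}

The algebra $A$ is (graded) cellular if and only if it has a (graded) split chain with all $R_{a}=\kk$. Indeed, a cellular basis gives such a chain. Conversely, choose bases of the $\Delta_{a}$. By \eqref{E:Sub} we can lift each $s\otimes s$ to a fixed element, and we lift $s\otimes t$ and $t\otimes s$ to elements interchanged by $\star$.

\begin{Lemma}\label{L:Chain}
Suppose that $A$ has a split chain, and write $M_{a}=M\otimes_{A}\Delta_{a}$.
\begin{enumerate}
\item For projective modules, $(M,M')=\sum_{a}(M_{a},M'_{a})$ and $\tr(M)=\sum_{a}\tr(M_{a})$.
\item If the chain is graded and each $R_{a}$ is graded cellular, then $A$ is graded cellular.
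\item If $A$ is cellular, then $\qq(z)\geq0$ for all $z\in K_{0}(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). The space $M\otimes_{A}M'^{\star}$ has a filtration with layers $M_{a}\otimes_{R_{a}}M_{a}'^{\star}$. This gives the first formula and, by \eqref{E:Sub}, the inequality $\tr(M)\leq\sum_{a}\tr(M_{a})$. Both sides are additive and they agree for $M=A$. Hence they agree on all summands of $A$.

(b). As $\Delta_{a}$ is projective over $R_{a}$, a cell chain of $R_{a}$ refines the $a$th layer. The new layers are the tensor squares over $\kk$ of the modules $\Delta_{a}\otimes_{R_{a}}\Delta$, for the cell modules $\Delta$ of $R_{a}$. The refined chain is split by (a), applied to $R_{a}$ and $M=\Delta_{a}$.

(c). Take a chain with all $R_{a}=\kk$, so that $z_{a}\in K_{0}(\kk)=\Z$. By (a), $\qq(z)=\sum_{a}z_{a}(z_{a}+1)\geq0$.
\end{proof}

\subsection{Cyclotomic KLR algebras}\label{SS:KK}

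Let $V(\Lambda)$ be the irreducible module with highest weight vector $v_{\Lambda}$. Let $V_{\Z}(\Lambda)$ be the lattice spanned by the monomials in the divided powers $F_{i}^{(r)}$ applied to $v_{\Lambda}$. The following results hold for all symmetrizable Cartan matrices and all $Q$-polynomials.
\begin{enumerate}[label=\upshape(K\arabic*)]
\item \cite[Theorem 6.2]{KK} We have $\bigoplus_{\beta}K_{0}(R^{\Lambda}_{\beta})\cong V_{\Z}(\Lambda)$, where $e(\nu)R^{\Lambda}_{\beta}$ corresponds to $F_{\nu}v_{\Lambda}=F_{\nu_{n}}\cdots F_{\nu_{1}}v_{\Lambda}$. The form $({}_{-},{}_{-})$ is the symmetric form with $(v_{\Lambda},v_{\Lambda})=1$ for which $E_{i}$ and $F_{i}$ are adjoint.
\item \cite[Theorem 5.2]{KK}, \cite[Theorem 3.7]{SVV} Let $\beta$ have height $n$ and set $h=(\Lambda-\beta)_{i}$. The right module $M=R^{\Lambda}_{\beta}e(\beta-\alpha_{i},i)$ over $B=R^{\Lambda}_{\beta-\alpha_{i}}$ is projective, and tensoring with it categorifies $E_{i}$. Set $T=M\otimes_{B}M^{\star}$ and $Y=e(\beta,i)R^{\Lambda}_{\beta+\alpha_{i}}e(\beta,i)$. There are $R^{\Lambda}_{\beta}$-bimodule isomorphisms
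\begin{align*}
T\oplus(R^{\Lambda}_{\beta})^{\oplus h}&\to Y,&\bigl(a\otimes b,(r_{k})\bigr)&\mapsto a\psi_{n}b+\textstyle\sum_{0\leq k<h}r_{k}y_{n+1}^{k},&&\text{if }h\geq0,\\
T&\to Y\oplus(R^{\Lambda}_{\beta})^{\oplus-h},&a\otimes b&\mapsto\bigl(a\psi_{n}b,(ay_{n}^{k}b)_{0\leq k<-h}\bigr),&&\text{if }h\leq0.
\end{align*}
\item The algebra $R^{\Lambda}_{\beta}$ is symmetric \cite[Proposition 3.10]{SVV}. Its simple modules are self-dual with respect to $\star$, up to shift \cite{KL}.
\end{enumerate}
We write $|z|^{2}=(z,z)$.

\begin{Lemma}\label{L:Trace}\leavevmode
\begin{enumerate}
\item We have $\tr(v_{\Lambda})=1$ and $\tr(F_{i}z)=\tr(E_{i}z)+\mu_{i}\tr(z)$ for $z\in V_{\Z}(\Lambda)$ of weight $\mu$.
\item Every $\star$-fixed element of $R^{\Lambda}_{\beta}$ lifts to a $\star$-fixed element of $R_{\beta}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The maps in (K2) commute with the involutions. Multiplying by $e(\nu)$ on both sides proves (a) for $z=F_{\nu}v_{\Lambda}$, and these vectors span over $\mathbb{Q}$.

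For (b) use induction on the height. Elements of the form $a+a^{\star}$ lift, so it is enough to consider fixed elements of $Y$. By (K2), these are sums of terms $ry_{n+1}^{k}$, with $r$ fixed, and images of fixed elements of $T$. As $M$ is a summand of a free module, $T$ is an equivariant summand of a matrix algebra over $B$. So its fixed elements are sums of elements $a+a^{\star}$ and $mb\otimes m^{\star}$, with $b\in B$ fixed. By induction $r$ and $b$ have fixed lifts, and these commute with $y_{n+1}$ and $\psi_{n}$, respectively. Hence $ry_{n+1}^{k}$ and $mb\psi_{n}m^{\star}$ have fixed lifts.
\end{proof}

So $\tr$ and $\qq$ depend only on the Cartan matrix and $\Lambda$. Since $|F_{i}z|^{2}=|E_{i}z|^{2}+\mu_{i}|z|^{2}$, induction on $r$ gives
\begin{equation}\label{E:Binom}
|F_{i}^{(r)}z|^{2}=\tbinom{\mu_{i}}{r}|z|^{2}\quad\text{and}\quad\tr(F_{i}^{(r)}z)=\tbinom{\mu_{i}}{r}\tr(z)\qquad\text{if }E_{i}z=0.
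\end{equation}
In particular, for $\mu\in W\Lambda$ the \emph{extremal vector} $v_{\mu}$, which is a monomial in divided powers, satisfies $|v_{\mu}|^{2}=\tr(v_{\mu})=1$.

\section{Varying the quiver}

In this section $\sigma$ and $\kappa$ are \emph{generic}, meaning that the numbers $\sigma_{\epsilon}$ and $\kappa_{m}$ are linearly independent over $\mathbb{Q}$.

\subsection{The covering quiver}

Consider the graph with vertex set $I\times\R$ that has an edge $(i,a)\to(j,a+\sigma_{\epsilon})$, with polynomial $Q_{\epsilon}$, for each $\epsilon\colon i\to j$ and $a\in\R$. Let $\hat\Gamma_{m}$ be the component containing $\hat\rho_{m}=(\rho_{m},\kappa_{m})$. These components are distinct. Set $\hat\Gamma=\coprod_{m}\hat\Gamma_{m}$ and $\hat\Lambda=\sum_{m}\omega_{\hat\rho_{m}}$. Each algebra $R^{\hat\Lambda}_{\hat\beta}$ involves only a finite part of $\hat\Gamma$, so Section~\ref{SS:KK} applies to it.

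The graph $\hat\Gamma_{m}$ is a covering of $\Gamma$, and lifts of branch vertices are branch vertices. The image of a closed path in $\hat\Gamma_{m}$ uses every edge equally often in both directions. So $\hat\Gamma_{m}$ has no triangles and no parallel edges. If $\Gamma$ is a tree, then $\hat\Gamma_{m}=\Gamma$. Otherwise every vertex has infinitely many lifts, and if $\Gamma$ has type $A^{(1)}_{n}$, then $\hat\Gamma_{m}$ has type $A_{\infty}$.

\begin{Lemma}\label{L:Lifts}
We have $\dim e(\nu')R^{\Lambda}_{\beta}e(\nu)=\sum\dim e(\hat\nu')R^{\hat\Lambda}_{\hat\beta}e(\hat\nu)$, where the sum is over all lifts $\hat\nu$ and $\hat\nu'$ of the words $\nu$ and $\nu'$ that have the same content $\hat\beta$.
\end{Lemma}

\begin{proof}
On $V(\hat\Lambda)$ define $E_{i}$, $F_{i}$ and $\alpha_{i}^{\vee}$ by summing over the lifts of $i$. These sums are finite on each vector. As $\hat\Gamma$ is a covering, $[E_{i},F_{j}]=\delta_{ij}\alpha_{i}^{\vee}$ and $[\alpha_{i}^{\vee},F_{j}]=-a_{ij}F_{j}$, while $E_{i}v_{\hat\Lambda}=0$ and $\alpha_{i}^{\vee}v_{\hat\Lambda}=\Lambda_{i}v_{\hat\Lambda}$. Together with adjointness, these relations determine $(F_{\nu}v_{\hat\Lambda},F_{\nu'}v_{\hat\Lambda})$, which therefore equals $(F_{\nu}v_{\Lambda},F_{\nu'}v_{\Lambda})$. Now use (K1).
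\end{proof}

\subsection{The stratification}

Think of each wall as linking the two strings in its equation. A \emph{corner} is a point $\bv\in\R^{n}$ such that every solid string is linked to a red string by a chain of walls through $\bv$. There are finitely many corners. The $G$-orbit of a corner is determined by $\hat\beta(\bv)=\sum_{r}\alpha_{(i_{r},v_{r})}$, and every lift $\hat\beta$ of $\beta$ with $R^{\hat\Lambda}_{\hat\beta}\neq0$ has this form. Set $R_{\bv}=R^{\hat\Lambda}_{\hat\beta(\bv)}$.

\begin{Theorem}\label{T:Strat}
The algebra $A=\Ra^{\rho}_{\beta}(X)$ has a graded split chain whose algebras are the $R_{\bv}$, with one layer for each $G$-orbit of corners. If $X$ meets every chamber, then the induced map $K_{0}(A)\to\bigoplus_{\bv}K_{0}(R_{\bv})$ is surjective.
\end{Theorem}

\begin{proof}
We order $\R^{n}$ coordinatewise, and write $\bx\prec\bv$ if $x_{r}<v_{r}$ for all $r$.

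\smallskip\noindent\textbf{Step 1: the ideals.}
Let $C$ be a chamber. Its closure is stable under coordinatewise maxima. If $C$ is not bounded above, then it has a recession direction with a positive entry. Let $S$ be the set of indices where this direction is maximal. From the form of the walls, $e_{S}$ is also a recession direction, so $C$ is unsteady. Otherwise the closure of $C$ has a greatest point, its \emph{top}. The top is a corner, since the strings that are not linked to a red string could be moved to the right.

Let $\bv$ be a corner and $\U=\U_{\bv}$. In the coordinates $\bx-\bv$, the category $\Wa_{\U}$ is the weighted KLRW category of $\hat\Gamma$ with all weights and red positions equal to zero. In this local category, a loading with a positive coordinate is unsteady, and any other loading is isomorphic to a spread loading. For each word of content $\hat\beta(\bv)$ choose a loading $\bx\prec\bv$, close to $\bv$, that has this local word. Let $\one_{\bv}$ be the sum of these loadings. By Lemma~\ref{L:Spread}(b), the endomorphism algebra of $\one_{\bv}$ in the local cyclotomic quotient is $R_{\bv}$.

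List representatives $\bv_{1},\dots,\bv_{N}$ of the orbits of corners so that $g\bv_{b}>\bv_{a}$ implies $b<a$. Let $J_{a}$ be the ideal of $\Wa$ generated by $U$ and $\one_{\bv_{1}},\dots,\one_{\bv_{a}}$. A chamber with top $\bv$ contains loadings $\bx\prec\bv$ close to $\bv$, so $J_{N}=\Wa$.

\smallskip\noindent\textbf{Step 2: spanning.}
Let $\bv=\bv_{a}$. Define $\Delta_{\bv}(\bx)$ to be the quotient of $\Wa(\one_{\bv},\bx)$ by the span of the products $Dc$, where $c$ is in the unsteady ideal of $\Wa_{\U}$. This is a $(\Wa,R_{\bv})$-bimodule. By Lemma~\ref{L:Factor},
\begin{equation}\label{E:Delta}
\Delta_{\bv}(\bx)=\bigoplus_{Hg\in H\backslash G}D_{g\bx}^{\star}\,e_{g\bx}R_{\bv},
\end{equation}
where $e_{g\bx}$ is the idempotent of the local word of $(g\bx)^{\U}$ if $g\bx\prec\bv$, and is zero otherwise. So $\Delta_{\bv}(\bx)$ is projective over $R_{\bv}$. It vanishes for unsteady $\bx$, as such chambers contain points with an arbitrarily large coordinate.

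The chamber of a locally unsteady loading has $\bv$ in its closure and contains a point $\bu\not\leq\bv$. So it is either unsteady or has a top that is greater than $\bv$. Hence the local unsteady ideal lies in $J_{a-1}$, and multiplication is a surjection of bimodules
\[
\pi_{\bv}\colon\Delta_{\bv}\otimes_{R_{\bv}}\Delta_{\bv}^{\star}\longrightarrow J_{a}/J_{a-1}.
\]
It identifies the flip with $\star$. Let $K$ be its kernel.

\smallskip\noindent\textbf{Step 3: counting.}
Call a spread loading $\bx$ \emph{very spread} if, for every corner $\bv$, we have $\bx\prec\bv$ and the coordinates of $\bx-\bv$ are in the same order as those of $\bx$. In this case the summands of \eqref{E:Delta}, taken over $\bv_{1},\dots,\bv_{N}$, correspond to the lifts of the word of $\bx$, apart from lifts whose idempotents are zero. By Lemmas~\ref{L:Lifts} and~\ref{L:Spread}(b), if $\bx$ and $\bx'$ are very spread, then
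\[
\sum_{a}\dim\Delta_{\bv_{a}}(\bx')\otimes_{R_{\bv_{a}}}\Delta_{\bv_{a}}(\bx)^{\star}=\dim\Ra(\bx,\bx').
\]
Therefore $K(\bx,\bx')=0$ for such loadings.

\smallskip\noindent\textbf{Step 4: injectivity.}
Suppose that $0\neq k\in K(\bx,\bx')$. We can assume that $\bx$ is in general position in its chamber. By \eqref{E:Delta}, $k=\sum_{Hg}k_{g}\otimes D_{g\bx}$ with $k_{g}\in\Delta_{\bv}(\bx')e_{g\bx}$. Replacing $\bx$ by a $G$-conjugate, assume that $k_{1}\neq0$ and that $l(D_{\bx})\geq l(D_{g\bx})$ whenever $k_{g}\neq0$. In particular $\bx\prec\bv$, so $\by=\bv+L(\bx-\bv)$ is very spread for large $L$.

Let $D$ be the straight path from $\by$ to $\bx$. The composite $D_{\bx}D$ is taut, so we can take it to be $D_{\by}$. If $g\notin H$ and $k_{g}\neq0$, then the path $D_{g\bx}D$ starts at $g\by$ and has at most $l(D_{\by})$ solid crossings. On the other hand, every path from a point of $H\by$ to $\U$ has at least $l(D_{\by})$ solid crossings. By (W3), $D_{g\bx}D$ has no component in the summand of Lemma~\ref{L:Factor} indexed by $H$. So this component of $kD$ is $k_{1}\otimes D_{\by}\neq0$, and $K(\by,\bx')\neq0$.

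As $K$ is stable under the flip, the same argument replaces $\bx'$ by a very spread loading. This contradicts Step 3, so $\pi_{\bv}$ is an isomorphism.

\smallskip\noindent\textbf{Step 5: splitting and surjectivity.}
Restrict the ideals $J_{a}/U$ to $X$. By \eqref{E:Delta}, a fixed element of a layer is a sum of elements $b+b^{\star}$ and $D_{g\bx}^{\star}cD_{g\bx}$, with $c\in e_{g\bx}R_{\bv}e_{g\bx}$ fixed. By Lemma~\ref{L:Trace}(b), $c$ has a fixed lift in $\Wa_{\U}$. So the chain is split by \eqref{E:Sub}.

Finally, let $\bx$ be the loading in $\one_{\bv}$ with local word $\hat\nu$. If $X$ meets every chamber, then $\bx$ gives a projective $A$-module $M$. By \eqref{E:Delta}, $M\otimes_{A}\Delta_{\bv}=e(\hat\nu)R_{\bv}$, and $M\otimes_{A}\Delta_{\bv_{b}}=0$ for $b>a$. The map $\operatorname{End}(M)\to e(\hat\nu)R_{\bv}e(\hat\nu)$ is surjective, so idempotents lift. Hence every indecomposable projective $R_{\bv}$-module is the $a$th component of a projective $A$-module whose later components vanish. Surjectivity follows by induction on $a$.
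\end{proof}

\section{Homogeneous cellular bases for good vertices}

\subsection{Level one}

\begin{Proposition}\label{P:LevelOne}
Suppose that $\Gamma$ has finite type or type $C^{(1)}_{n}$, and that $k$ is good. Then $R=R^{\omega_{k}}_{\beta}$ is graded cellular.
\end{Proposition}

\begin{proof}
\textbf{Case 1: types $C_{n}$ and $C_{n}^{(1)}$.} The first is a subquiver of the second. For the polynomials $u-v$ and $u-v^{2}$, the algebra $R$ is graded cellular by \cite[Theorem A]{EM}. The quiver is a path and its polynomials are binomials, so they can be brought into this form by rescaling the generators $y_{r}e(\nu)$ and $\psi_{r}e(\nu)$ by scalars that depend only on the residues involved. Rescaling changes $\star$ to $a\mapsto d^{-1}a^{\star}d$, for an invertible element $d=\sum_{\nu}d_{\nu}e(\nu)$ with $d_{\nu}\in\kk$. If $\{C^{\lambda}_{st}\}$ is a cellular basis for $\star$, then $\{C^{\lambda}_{st}d\}$ is a cellular basis for the new antiinvolution.

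In the remaining cases, either $\omega_{k}$ is minuscule, or it is the highest short root in type $B_{n}$, $F_{4}$ or $G_{2}$. So every nonzero weight of $V(\omega_{k})$ is extremal.

Choose orthogonal homogeneous primitive idempotents $f_{s}$, one for each indecomposable projective module, and let $f$ be their sum. Decomposing $R$ as a right module gives homogeneous elements $x_{a}\in Rf_{s(a)}$ such that
\[
R=\bigoplus_{a,b}x_{a}\bigl(f_{s(a)}Rf_{s(b)}^{\star}\bigr)x_{b}^{\star}.
\]
So it is enough to find a homogeneous basis of $fRf^{\star}$, compatible with the $f_{s}$, that satisfies the cellular axioms for the left action of $fRf$. The products $x_{a}Cx_{b}^{\star}$, for $C$ in this basis, then form a graded cellular basis of $R$.

By (K3) there is a homogeneous element $c_{s}\in f_{s}Rf_{s}^{\star}$ that induces an isomorphism $Rf_{s}\to Rf_{s}^{\star}$. In both cases below $\tr(f_{s}R)=|f_{s}R|^{2}$, so $\star$ acts trivially on $f_{s}Rf_{s}^{\star}$.

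\smallskip\noindent\textbf{Case 2: the weight $\mu=\omega_{k}-\beta$ is extremal.} By (K1), the only indecomposable projective module is $v_{\mu}$, and $fRf=\kk$. The required basis is $\{c_{1}\}$.

\smallskip\noindent\textbf{Case 3: $\omega_{k}=\beta$.} The zero weight space has basis $F_{j}v_{\alpha_{j}}$, for the short simple roots $\alpha_{j}$. As $E_{j}v_{\alpha_{j}}=0$, (K2) shows that the corresponding projective module has endomorphism ring $\kk[y_{j}]/(y_{j}^{2})$ and that $\tr=2$. In types $B_{n}$ and $G_{2}$ there is one such $j$, and the cells are $\{c_{j}\}<\{y_{j}c_{j}\}$.

In type $F_{4}$ we have $j\in\{3,4\}$ and $(F_{3}v_{\alpha_{3}},F_{4}v_{\alpha_{4}})=1$. Let $p$ span $f_{3}Rf_{4}$ and let $p'$ span $f_{4}Rf_{3}$. Then $y_{3}$ and $y_{4}$ annihilate $p$ and $p'$. By (K3) the indecomposable projective modules have simple socles, so $pp'$ and $p'p$ are nonzero multiples of $y_{3}$ and $y_{4}$, respectively. It follows that
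\[
\{c_{3}\}<\{c_{4},\ pc_{4},\ c_{4}p^{\star},\ pc_{4}p^{\star}\}<\{y_{4}c_{4}\}
\]
are the cells of a basis with the required properties.
\end{proof}

\subsection{Proof of cellularity}

\begin{proof}[Proof of Theorem~\ref{T:Main}, (a)$\Rightarrow$(b)]
By Lemma~\ref{L:Spread}(a), we can assume that $\sigma$ and $\kappa$ are generic. Each $\hat\Gamma_{m}$ is either $\Gamma$ itself, of finite type or type $C^{(1)}_{n}$, or it has type $A_{\infty}$. By Proposition~\ref{P:LevelOne}, the algebras $R^{\omega_{\hat\rho_{m}}}_{\hat\beta_{m}}$ are graded cellular. So is their tensor product $R'$.

Let $\hat\beta=\sum_{m}\hat\beta_{m}$. Strings from different components of $\hat\Gamma$ do not interact, so $R^{\hat\Lambda}_{\hat\beta}\cong\Delta\otimes_{R'}\Delta^{\star}$. Here $\Delta=\bigoplus_{\hat\nu}\bigl(\bigotimes_{m}e(\hat\nu^{m})\bigr)R'$, and $\hat\nu^{m}$ is the subword of $\hat\nu$ in $\hat\Gamma_{m}$. By Lemma~\ref{L:Chain}(b), every $R_{\bv}$ is graded cellular. Now apply Theorem~\ref{T:Strat} and Lemma~\ref{L:Chain}(b) again.
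\end{proof}

\section{Obstructions to cellularity}

\subsection{Obstructed weights}

Call $\Lambda$ \emph{obstructed} if $\qq(z)<0$ for some weight vector $z\in V_{\Z}(\Lambda)$. By Lemma~\ref{L:Chain}(c), some $R^{\Lambda}_{\beta}$ is then not cellular. For $J\subset I$, a weight $\mu$ is \emph{$J$-dominant} if $\mu_{j}\geq0$ for all $j\in J$.

\begin{Lemma}\label{L:Restrict}
Suppose that $\mu\in W\Lambda$ is $J$-dominant and that its restriction is obstructed for the subquiver $J$. Then $\Lambda$ is obstructed.
\end{Lemma}

\begin{proof}
The vector $v_{\mu}$ is a highest weight vector for $J$ with $|v_{\mu}|^{2}=\tr(v_{\mu})=1$. So it generates a copy of $V_{\Z}(\mu|_{J})$. This copy has the same form and, by Lemma~\ref{L:Trace}(a), the same function $\tr$.
\end{proof}

\begin{Notation}
When a vertex $i$ is fixed, write $b_{j}=|a_{ji}|$ and $c_{j}=|a_{ij}|$. For a claw $\{i\}\cup S$ set $s_{S}=\prod_{j\in S}s_{j}$, $|b|=\sum_{j\in S}b_{j}$ and $\tau=\sum_{j\in S}b_{j}c_{j}$. Thus $\tau\geq|b|\geq3$.
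\end{Notation}

\begin{Lemma}\label{L:Test}
Let $\{i\}\cup S$ be a claw. Let $\lambda\in W\Lambda$, $\mu=s_{S}s_{i}\lambda$ and $v=v_{\mu}$. Suppose that $p_{j}=-\mu_{j}\geq0$ and $E_{i}v=E_{i}E_{j}v=E_{i}E_{j}^{2}v=0$ for all $j\in S$. Set $P=\sum_{j}p_{j}$ and
\[
z=(P-2)F_{i}v-\sum_{j\in S}F_{j}F_{i}E_{j}v.
\]
Then $\qq(z)=-2\lambda_{i}+2\sum_{j<k}|E_{i}E_{j}E_{k}v|^{2}$, where the sum is over the two element subsets of $S$.
\end{Lemma}

\begin{proof}
Set $N=\mu_{i}$ and $N'=\sum_{j}c_{j}p_{j}$, so that $N-N'=(s_{S}\mu)_{i}=-\lambda_{i}$. Let $x_{0}=F_{i}v$ and $x_{j}=F_{j}F_{i}E_{j}v$. Note that $F_{j}v=0$. By \eqref{E:Binom}, $|E_{j}v|^{2}=p_{j}$, $|E_{j}^{2}v|^{2}=2p_{j}(p_{j}-1)$ and $\tr(E_{j}^{2}v)=p_{j}(p_{j}-1)$. Also $|E_{j}E_{k}v|^{2}=p_{j}p_{k}$ for $j\neq k$. Using the hypotheses and Lemma~\ref{L:Trace}(a),
\begin{align*}
|x_{0}|^{2}=\tr(x_{0})&=N,\\
(x_{0},x_{j})=|F_{i}E_{j}v|^{2}=\tr(F_{i}E_{j}v)&=p_{j}(N-c_{j}),\\
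(x_{j},x_{k})=|F_{i}E_{j}E_{k}v|^{2}&=p_{j}p_{k}(N-c_{j}-c_{k})+|E_{i}E_{j}E_{k}v|^{2}\qquad(j\neq k),\\
|x_{j}|^{2}-\tr(x_{j})=|F_{i}E_{j}^{2}v|^{2}-\tr(F_{i}E_{j}^{2}v)&=p_{j}(p_{j}-1)(N-2c_{j}).
\end{align*}
Therefore $\qq(z)-2\sum_{j<k}|E_{i}E_{j}E_{k}v|^{2}$ is equal to
\[
(P-2)(P-1)N-2(P-2)(PN-N')+(P-1)(PN-2N')=2(N-N').\qedhere
\]
\end{proof}

\begin{Proposition}\label{P:Claw}
Suppose that $I=\{i\}\cup S$ is a claw. If $\Lambda_{i}>0$, or if $\tau\geq4$ and $\Lambda|_{I}\neq0$, then $\Lambda$ is obstructed.
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{L:Test} to $\mu=w\Lambda$, for a suitable $w\in W$. For $m\in\Z_{\geq0}^{S}$ with $|m|\leq2$, set $E^{m}=\prod_{j}E_{j}^{m_{j}}$ and $\gamma_{m}=\alpha_{i}+\sum_{j}m_{j}\alpha_{j}$. If $w^{-1}\gamma_{m}$ has a positive coefficient, then $\mu+\gamma_{m}$ is not a weight, so $E_{i}E^{m}v=0$.

It is enough to consider $m$ with $m_{j}\leq b_{j}$ for all $j$. Indeed, if $b_{j}=1$, then $E_{i}E_{j}^{2}v=0$ follows from $E_{i}v=E_{i}E_{j}v=0$ and the Serre relation. For such $m$ we have
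\[
s_{i}s_{S}\gamma_{m}=(g_{m}-1)\alpha_{i}+\sum_{j\in S}(b_{j}-m_{j})\alpha_{j},\qquad\text{where }g_{m}=\sum_{j\in S}(b_{j}-m_{j})c_{j}\geq1.
\]
Call $m$ \emph{exceptional} if $g_{m}=1$. This means that $|b|=3$, $|m|=2$ and $s_{i}s_{S}\gamma_{m}=\alpha_{r}$ for some $r\in S$ with $c_{r}=1$.

\smallskip\noindent\textbf{Case 1: $\Lambda_{i}>0$.} Take $\lambda=\Lambda$ and $w=s_{S}s_{i}$. Then $p_{j}=\Lambda_{j}+b_{j}\Lambda_{i}\geq0$. Some $b_{j}-m_{j}$ is positive, so $E_{i}E^{m}v=0$ for all $m$. Hence $\qq(z)=-2\Lambda_{i}<0$.

\smallskip\noindent\textbf{Case 2: $\Lambda_{j}>0$ for some $j\in S$, and $|b|\geq4$ or $c_{j}\geq2$.} Take $\lambda=s_{j}\Lambda$ and $w=s_{S}s_{i}s_{j}$. Then $\lambda_{i}\geq\Lambda_{j}>0$ and $p_{k}=\lambda_{k}+b_{k}\lambda_{i}\geq0$ for $k\in S$. If $m$ is not exceptional, then $\alpha_{i}$ has positive coefficient in $w^{-1}\gamma_{m}$. If $m$ is exceptional, then $r\neq j$ and $w^{-1}\gamma_{m}=\alpha_{r}$. Hence $\qq(z)=-2\lambda_{i}<0$.

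\smallskip\noindent\textbf{Case 3: all other cases.} Now $|b|=3$, $\tau\geq4$, and $\Lambda$ is supported on $S_{1}=\{r\in S\mid c_{r}=1\}$, which is a proper subset of $S$. Set $a=\sum_{r\in S_{1}}\Lambda_{r}>0$. Take $\lambda=s_{S}s_{i}s_{S}\Lambda$ and $w=s_{S}s_{i}s_{S}s_{i}s_{S}$. Then
\[
\lambda_{i}=(\tau-2)a,\qquad-\lambda_{j}=b_{j}a-\Lambda_{j}\geq0,\qquad p_{j}=b_{j}(\tau-3)a+\Lambda_{j}\geq0.
\]
The coefficient of $\alpha_{i}$ in $w^{-1}\gamma_{m}$ is $g_{m}(\tau-2)-\tau+1$, which is positive unless $m$ is exceptional.

Suppose that $m$ is exceptional, so that $\gamma_{m}=s_{S}s_{i}\alpha_{r}$. The lift of $s_{S}s_{i}$ to $V(\Lambda)$ preserves the form, sends $v_{\lambda}$ to $\pm v$, and conjugates $E_{r}$ to $\pm\prod_{j}(\operatorname{ad}E_{j})^{(m_{j})}E_{i}$. Since $E_{i}v=E_{i}E_{j}v=0$ for $j\in S$, we obtain
\[
\Bigl|E_{i}\prod_{j}E_{j}^{(m_{j})}v\Bigr|^{2}=|E_{r}v_{\lambda}|^{2}=-\lambda_{r}.
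\]
If some $m_{j}=2$, then $S=\{j,r\}$, $S_{1}=\{r\}$ and $b_{r}=1$, so $\lambda_{r}=0$ and $E_{i}E_{j}^{2}v=0$. Hence Lemma~\ref{L:Test} applies. As $\sum_{r\in S_{1}}b_{r}\leq2$, it gives
\[
\qq(z)=-2(\tau-2)a+2\sum_{r\in S_{1}}(b_{r}a-\Lambda_{r})\leq-4a+2a<0.\qedhere
\]
\end{proof}

\subsection{Quivers with a claw}

\begin{Lemma}\label{L:Regular}
Suppose that $\Gamma$ is not of finite type and that $\Lambda|_{I}\neq0$. For any finite set $\Phi$ of real roots there exists $\mu\in W\Lambda$ with $\pair{\gamma}{\mu}\neq0$ for all $\gamma\in\Phi$.
\end{Lemma}

\begin{proof}
In affine type, $W$ contains a lattice of translations $t_{x}$, and $\pair{\gamma}{t_{x}\Lambda}=\pair{\gamma}{\Lambda}+l\pair{\gamma}{x}$, where $l>0$ is the level \cite[\S6.5]{Ka}. The lattice spans the finite root space, so we can choose $x$ outside the finitely many bad hyperplanes.

Now let $\Gamma$ be indefinite. Choose $\mu\in W\Lambda$ that is orthogonal to as few roots in $\Phi$ as possible, and suppose that $\pair{\gamma}{\mu}=0$ for some $\gamma\in\Phi$. Conjugating $\Phi$, we can assume that $\mu=\Lambda$. Then $\gamma$ and $\Lambda$ have disjoint supports. Take a shortest path $k_{0},\dots,k_{r}$ from the first support to the second. The root $\alpha=s_{k_{r}}\cdots s_{k_{2}}\alpha_{k_{1}}$ has support $\{k_{1},\dots,k_{r}\}$, so $\pair{\gamma}{\alpha}\neq0\neq\pair{\alpha}{\mu}$.

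We claim that $\alpha^{\vee}$ is unbounded on the real roots. The linear combinations of coroots that are bounded on the real roots form a $W$-stable subspace. If it contains $\alpha^{\vee}$, then it contains one simple coroot and hence, by connectedness, all of them. But by \cite[Theorem 4.3]{Ka} some combination of the simple coroots is negative on every simple root. This combination is unbounded, which proves the claim.

So there is a real root $\alpha'$ with $\pair{\alpha}{\alpha'}\pair{{\alpha'}}{\alpha}\geq5$. The element $u=s_{\alpha}s_{\alpha'}$ acts on the plane $\Pi$ spanned by $\alpha$ and $\alpha'$ with irrational eigenvalues $\xi^{\pm1}$, where $\xi>1$. It acts trivially on the complement $\ker\alpha^{\vee}\cap\ker\alpha'^{\vee}$. For $\eta\in\Phi$ the sequence $\pair{\eta}{u^{n}\mu}$ therefore has the form $C_{0}+C_{1}\xi^{n}+C_{2}\xi^{-n}$, so it is either zero or has finitely many zeros.

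For $\eta=\gamma$ we have $C_{1}\neq0$, because the component of $\mu$ in $\Pi$ and the restriction of $\gamma^{\vee}$ to $\Pi$ are nonzero and rational, while the eigenlines are irrational. So for large $n$ the weight $u^{n}\mu$ contradicts the choice of $\mu$.
\end{proof}

\begin{Theorem}\label{T:Obstructed}
Suppose that $\Gamma$ contains a claw and that $\Lambda_{k}>0$ for a vertex $k$ that is not good. Then $\Lambda$ is obstructed.
\end{Theorem}

\begin{proof}
Let $J$ be a claw with center $i$. We use Lemma~\ref{L:Restrict} and Proposition~\ref{P:Claw}.

Suppose that $\tau\geq4$. Take a shortest path from the support of $\Lambda$ to $J$, and reflect $\Lambda$ successively in the vertices of this path that are not in $J$. The resulting weight is $J$-dominant and nonzero on $J$, so $\Lambda$ is obstructed.

Now suppose that $\tau=3$. Then $J$ has type $D_{4}$, $B_{3}$ or $G_{2}$, and we need a $J$-dominant weight $\mu\in W\Lambda$ with $\mu_{i}>0$. If $\Gamma$ is not of finite type, apply Lemma~\ref{L:Regular} to the roots of $J$ and take the $J$-dominant conjugate of the resulting weight under $W_{J}$.

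Let $\Gamma$ be of finite type, and suppose first that $\omega_{k}$ is the highest root $\theta$. The highest root $\theta_{J}$ of $J$ is long, so $\theta_{J}=w\theta$ for some $w\in W$. As $\theta_{J}$ is $J$-dominant, we can take $w$ to be of minimal length in $W_{J}w$. Then $w$ sends all dominant weights to $J$-dominant weights. So $\mu=w\Lambda$ is $J$-dominant and $\mu_{i}\geq(\theta_{J})_{i}=1$.

By Lemma~\ref{L:Restrict}, it is enough that $\omega_{k}$ is the highest root of some subquiver containing $J$. The following list gives such subquivers.
\begin{enumerate}[label=$\bullet$]
\item In types $B_{n}$ and $D_{n}$ take $\{k-1,\dots,n\}$, and in type $G_{2}$ take $\Gamma$.
\item In type $E_{n}$ take $\{2,\dots,k+1\}$ for $4\leq k<n$. For $k=3$, $2$, $1$ and $8$ take $\{1,\dots,5\}$, $E_{6}$, $E_{7}$ and $E_{8}$, respectively.
\item In type $F_{4}$ take $\Gamma$ for $k=1$ and $J=\{1,2,3\}$ for $k=2$.
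\end{enumerate}
This leaves only $k=3$ in type $F_{4}$. Here $\mu=s_{4}s_{3}\Lambda$ has $(\mu_{1},\mu_{2},\mu_{3})=(\Lambda_{1},\Lambda_{2}+\Lambda_{3},\Lambda_{4})$, as required.
\end{proof}

\subsection{Quivers without a claw}

\begin{Proposition}\label{P:NoClaw}
Let $j$, $l$ and $k$ be neighbors of $i$, with $k\notin\{j,l\}$. Suppose that either $j=l$ and $b_{j}=2$, or that $j$ and $l$ are distinct and nonadjacent with $b_{j}=b_{l}=1$. Then $\omega_{i}$ is obstructed.
\end{Proposition}

\begin{proof}
Let $v=F_{i}v_{\omega_{i}}$. In the two cases define, respectively,
\[
u=F_{j}^{(2)}v,\quad x'=F_{j}F_{i}F_{k}F_{j}v\qquad\text{or}\qquad u=F_{j}F_{l}v,\quad x'=F_{j}F_{i}F_{k}F_{l}v+F_{l}F_{i}F_{k}F_{j}v.
\]
Set $x=F_{i}F_{k}u$ and $x''=F_{k}F_{i}u$. Write $n_{j}=b_{k}+|a_{kj}|$, $n_{l}=b_{k}+|a_{kl}|$, $n=n_{j}+n_{l}-b_{k}$ and $N=c_{j}+c_{l}+c_{k}-1$.

The operator $E_{i}$ annihilates every nonempty monomial in $F_{j}$, $F_{l}$ and $F_{k}$ applied to $v$. Computing as in Lemma~\ref{L:Test}, we find in both cases that
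\begin{align*}
|x|^{2}=\tr(x)&=Nn,&(x,x')&=(N-c_{j})n_{l}+(N-c_{l})n_{j},\\
|x'|^{2}-\tr(x')&=2(c_{k}-1)b_{k},&(x,x'')&=(N-c_{k})n,\\
|x''|^{2}-\tr(x'')&=0,&(x',x'')&=(c_{l}-1)n_{l}+(c_{j}-1)n_{j}.
\end{align*}
Therefore $\qq(x-x'-x'')=2c_{k}n-2c_{k}(n_{j}+n_{l})+2(c_{k}-1)b_{k}=-2b_{k}<0$.
\end{proof}

\subsection{Proof of the classification}\label{SS:Proofs}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We have shown that (a) implies (b). Clearly (b) implies (c), and (c) implies (d) by Lemma~\ref{L:Spread}(b).

Suppose that some $\rho_{m}$ is not good, so that $\Gamma$ has a branch vertex. If $\Gamma$ has no triangles, then it contains a claw. Whenever $\Gamma$ contains a claw, (d) fails by Theorem~\ref{T:Obstructed}. It remains to show that (c) fails for every $\Gamma$.

Choose generic $\sigma$ and $\kappa$. If $\Gamma$ is a tree, set $\Gamma'=\hat\Gamma_{m}$. Otherwise $\hat\Gamma_{m}$ has infinitely many branch vertices. In this case let $\Gamma'$ be a finite connected full subquiver of $\hat\Gamma_{m}$ that contains $\hat\rho_{m}$ and two branch vertices with all of their neighbors. Then $\Gamma'$ has two branch vertices, so it has no good vertices.

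In both cases $\Gamma'$ has no triangles, so it contains a claw, and $\hat\rho_{m}$ is not good in $\Gamma'$. By Theorem~\ref{T:Obstructed} and Lemma~\ref{L:Restrict}, $\hat\Lambda$ is obstructed. So there are $\beta$, a corner $\bv$ and $z\in K_{0}(R_{\bv})$ with $\qq(z)<0$.

Let $X$ meet every chamber. By Theorem~\ref{T:Strat}, some $z'\in K_{0}\bigl(\Ra^{\rho}_{\beta}(X)\bigr)$ has component $z$ at $\bv$ and component zero at all other orbits of corners. By Lemma~\ref{L:Chain}(a), $\qq(z')=\qq(z)<0$. So $\Ra^{\rho}_{\beta}(X)$ is not cellular by Lemma~\ref{L:Chain}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Types}]
If $\Gamma$ has no branch vertex, then all vertices are good and Theorem~\ref{T:Main} applies. Conversely, suppose that all $R^{\Lambda}_{\beta}$ are cellular and that $i$ is a branch vertex. By Proposition~\ref{P:Claw} and Lemma~\ref{L:Restrict} there is no claw, so $b_{j}\leq2$ for all neighbors $j$ of $i$.

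By Proposition~\ref{P:NoClaw}, all $b_{j}$ are equal to $1$ and the neighbors of $i$ are pairwise adjacent. There are at least three of them, so they are branch vertices, and the same conclusions apply to them. As $\Gamma$ is connected, it is a simply laced complete graph on at least four vertices, which we excluded.
\end{proof}

\section{Table of notation}

\begin{center}
\begin{tabular}{lll}
Symbol&Description&Section\\ \hline
$\rho$, $\sigma$, $\kappa$, $X$&red labels, weighting, charge, positioning&2.2, 2.3\\
$\U_{\bv}$, $\U_{S}$, $D_{\bx}$&local regions and the taut paths into them&2.2\\
$\Ra^{\rho}_{\beta}(X)$, $R^{\Lambda}_{\beta}$&cyclotomic weighted KLRW and KLR algebras&2.3\\
$\tr$, $\qq$&trace of $\star$, and $\qq(z)=(z,z)+\tr(z)$&3.1\\
$\hat\Gamma$, $\hat\Lambda$&the covering quiver and its highest weight&4.1\\
$R_{\bv}$, $\Delta_{\bv}$&the algebra and the bimodule of a corner&4.2\\
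$b_{j}$, $c_{j}$, $\tau$&Cartan entries of a claw, and $\sum_{j}b_{j}c_{j}$&6.1
\end{tabular}
\end{center}

\begin{thebibliography}{KWWY}
\bibitem[Bo]{Bo} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. 144 (2022).
\bibitem[ET]{ET} M.~Ehrig and D.~Tubbenhauer, \emph{Algebraic properties of zigzag algebras}, arXiv:1807.11173.
\bibitem[EM]{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$}, arXiv:2209.00134.
\bibitem[GL]{GL} J.~Graham and G.~Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996).
\bibitem[HM]{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).
\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
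\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Lie algebra actions on module categories for truncated shifted Yangians}, arXiv:2203.12429.
\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).
\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I, II}, Represent. Theory 13 (2009) and Trans. Amer. Math. Soc. 363 (2011).
\bibitem[KlLo]{KlLo} A.~Kleshchev and J.~Loubert, \emph{Affine cellularity of Khovanov--Lauda--Rouquier algebras of finite types}, arXiv:1310.4467.
\bibitem[LS]{LS} S.~Li and L.~Shi, \emph{On the generalized graded cellular bases for cyclotomic quiver Hecke--Clifford superalgebras}, arXiv:2604.04058.
\bibitem[MT1]{MT1} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity and subdivision of KLR and weighted KLRW algebras}, arXiv:2111.12949.
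\bibitem[MT2]{MT2} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity for weighted KLRW algebras of types $B$, $A^{(2)}$, $D^{(2)}$}, arXiv:2201.01998.
\bibitem[MT3]{MT3} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity of KLR and weighted KLRW algebras via crystals}, arXiv:2309.13867.
\bibitem[Ro]{Ro} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem[SVV]{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{On the center of quiver-Hecke algebras}, arXiv:1411.4392.
\bibitem[We1]{We1} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).
\bibitem[We2]{We2} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, arXiv:1209.2463.
\bibitem[We3]{We3} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, arXiv:1306.0074.
\end{thebibliography}

\end{document}
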